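\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[Cohomology of invariant formal vector fields]
{A short computation of the cohomology of invariant formal vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapiro and Tang showed that the formal vector fields fixed by a finite
linear group have the cohomology of a truncated Weil algebra. We give a
short proof that needs neither a spectral sequence nor a description of
tensor invariants. An invariant cochain is divisible by a determinant,
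and the quotient is the polynomial that the cochain comes from.
\end{abstract}

\maketitle

\section{Introduction}
Formal vector fields are the local model for vector fields on a
manifold, and their continuous Lie algebra cohomology supplies
characteristic classes of foliations. This cohomology was determined by
Gelfand and Fuchs \cite{GF}: it is that of a truncated Weil algebra of
the general linear Lie algebra. Accounts of the computation can be found
in \cite{Go}, \cite[\S2.2]{Fu} and \cite[\S2]{Mi}.

Index theory and foliations on orbifolds call for an equivariant version
\cite{PPT,ST}. Let $\rho$ be a representation of a finite group $\Gamma$
on a finite dimensional complex vector space $V$, and let
$W_\rho^\Gamma$ be the Lie algebra of formal vector fields fixed by
$\Gamma$. The main theorem of Shapiro and Tang \cite[Theorem 2.9]{ST}
says that $H^\bullet(W_\rho^\Gamma)$ is the cohomology of the Weil
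algebra of $\gl(V)^\Gamma$, truncated above polynomial degree
$\dim V^\Gamma$.

Their proof first uses an Euler field to pass to a semidirect product of
vector fields and matrix valued functions. It then follows Gelfand and
Fuchs. The Hochschild-Serre spectral sequence reduces the problem to
invariant cochains, and the first fundamental theorem of invariant
theory spans these by contractions indexed by permutations. One works
out which contractions vanish, how the others multiply, and which
relations they satisfy. Finally one matches them with generators of the
invariant polynomials. The closest other work is that of Khoroshkin
\cite{Kh1}, who treats such semidirect products for functions with
values in an arbitrary Lie algebra. His theorem can replace everything
after the first step, but it too rests on a computation of
$\gl_n$-invariants of the Gelfand-Fuchs kind; see \cite[\S2.1]{Kh2}.

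Here we do without that computation. Evaluate a cochain on constant
fields $v_1,\dots,v_p$ and on fields $\ell_j^2\partial_{u_j}$, where the
$\ell_j$ are linear forms. On such arguments the Chern-Weil map is
multiplication by $\det(\ell_j(v_i))$. An eigenvalue argument shows that
every invariant cochain vanishes where this determinant does, so that
division by the determinant inverts the map. We never list the
invariants on either side, and we do not need the semidirect product.
The argument is the same for every $\Gamma$, and for the trivial group
it proves the theorem of Gelfand and Fuchs.

Several ingredients are old. The comparison map, and the plan of
studying it on invariants and discarding the rest by a Casimir element,
are those of \cite{Fu,ST}. The homotopy in Lemma \ref{lem:casimir} is
the one from the proof of Whitehead's lemma \cite{CE,HS}. Testing on
powers of linear forms and dividing by a determinant are familiar
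devices of classical invariant theory \cite{We}, and the eigenvalue
argument is the easy half of Hilbert's criterion for null forms. What we
believe to be new is their use in Lemmas \ref{lem:vanish} and
\ref{lem:divide}.

Section 2 contains the whole proof. Beyond linear algebra it uses only
the Nullstellensatz, for a single square-free polynomial. Section 3
deduces the topological, relative and real forms of the theorem, the
last of these for all finite groups and not only cyclic ones.

\section{Cochains of invariant formal vector fields}
In this section $V$ is complex, $V_0=V^\Gamma$ and $n=\dim V_0$. We
embed the truncated Weil algebra in the cochain complex in Section 2.1,
locate the invariants in Section 2.2, and show that the quotient complex
is acyclic in Section 2.3.

\subsection{The Weil algebra and the curvature}
For $r\geq-1$ let $L_r=S^{r+1}V^*\otimes V$ be the space of homogeneous
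vector fields of degree $r+1$, so that $[L_r,L_s]\subset L_{r+s}$. We
write $fu$ for the field $f\partial_u$. The adjoint action on $L_{-1}=V$
identifies $L_0$ with $\gl(V)$, which then acts on each $L_r$ in the
usual way on tensors. Put
\[
\g_r=L_r^\Gamma,\qquad \g=W_\rho^\Gamma=\prod_{r\geq-1}\g_r .
\]
Thus $\g_{-1}=V_0$ and $\g_0=\gl(V)^\Gamma$. The algebra of continuous
cochains of $\g$ is
\[
C=\wedge^\bullet\g_0^*\otimes M,\qquad
M=\bigoplus_{p\leq n,\ q}M^{p,q},\qquad
M^{p,q}=\wedge^pV_0^*\otimes\wedge^q\Big(\bigoplus_{r\geq1}\g_r^*\Big).
\]
Its differential is the derivation given on $1$-cochains by
$d\phi(\xi,\eta)=-\phi([\xi,\eta])$. Write $d=d_0+d_+$, where $d_0$
comes from the brackets with at least one argument in $\g_0$, and $d_+$
from the others. Then $d_0$ is the Chevalley-Eilenberg differential of
$\g_0$ with coefficients in $M$, while $d_+$ strictly raises the degree
in $M$. For $\phi\in\g_0^*$ we call $R_\phi=d_+\phi$ the curvature:
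\[
R_\phi\in V_0^*\otimes\g_1^*,\qquad R_\phi(v,\xi)=-\phi([v,\xi]).
\]

The Weil algebra $W(\g_0)=\wedge^\bullet\g_0^*\otimes S^\bullet\g_0^*$
is the free commutative differential graded algebra on
$\g_0^*\otimes1$, placed in degree $1$. The elements $1\otimes\phi$, of
degree $2$, are determined by
$d_W(\phi\otimes1)=d_0\phi\otimes1+1\otimes\phi$. The truncated algebra
$W(\g_0)_{2n}$ is the quotient by the differential ideal
$\wedge^\bullet\g_0^*\otimes S^{>n}\g_0^*$.

By freeness, $\phi\otimes1\mapsto\phi$ extends to a morphism
$W(\g_0)\to C$, and this sends $1\otimes\phi$ to $R_\phi$. A product of
$n+1$ curvatures is zero, because $\wedge^{n+1}V_0^*=0$. We therefore
get a morphism of differential graded algebras
\[
\chi=1\otimes\kappa:W(\g_0)_{2n}\longrightarrow C,
\]
where $\kappa:S^{\leq n}\g_0^*\to M$ is the $\g_0$-equivariant map
$\phi_1\cdots\phi_p\mapsto R_{\phi_1}\cdots R_{\phi_p}$.

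We make two conventions. First, elements of $S^p\g_0^*$ are regarded as
symmetric $p$-linear forms, with $\phi^p(a_1,\dots,a_p)=\prod\phi(a_j)$.
Second, \emph{a multilinear form on the spaces $\g_r$ is extended to the
spaces $L_r$ by averaging each argument over $\Gamma$}. Averaging
commutes with the bracket by any element of $\g$, so this extension
preserves $\g_0$-invariance. The advantage of $L_r$ is that it is
spanned by the fields $\ell^{r+1}u$ with $\ell\in V^*$ and $u\in V$.
Below we always have $v_i\in V_0$, $\ell_j\in V^*$ and $u_j\in V$.

\begin{lem}\label{lem:multiply}
For $p\leq n$ there is a constant $\epsilon_p\neq0$ such that, for all
$P\in S^p\g_0^*$,
\[
\kappa(P)(v_1,\dots,v_p,\ell_1^2u_1,\dots,\ell_p^2u_p)
=\epsilon_p\det\big(\ell_j(v_i)\big)\,P(\ell_1u_1,\dots,\ell_pu_p).
\]
In particular, $\kappa$ is injective.
\end{lem}
\begin{proof}
By linearity we may take $P=\phi^p$. The left side is then
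$\pm p!\det\big(R_\phi(v_i,\ell_j^2u_j)\big)$, with a sign depending
only on $p$, and
\[
R_\phi(v_i,\ell_j^2u_j)=-\phi([v_i,\ell_j^2u_j])
=-2\,\ell_j(v_i)\,\phi(\ell_ju_j).
\]
This gives the formula with $\epsilon_p=\pm2^pp!$. Since $p\leq n$, the
determinant $\det(\ell_j(v_i))$ is a nonzero polynomial. Hence
$\kappa(P)=0$ forces $P=0$.
\end{proof}

\subsection{Eigenvalues and invariant cochains}
Suppose that all the arguments of a $\g_0$-invariant cochain are
eigenvectors of some $A\in\g_0$. Invariance says that the value is zero
unless the eigenvalues add up to zero. We apply this to two choices of
$A$.

\begin{lem}\label{lem:vanish}
Let $c\in M^{p,q}$ be $\g_0$-invariant, let $r_1,\dots,r_q\geq1$, and
suppose that
\[
c(v_1,\dots,v_p,\ell_1^{r_1+1}u_1,\dots,\ell_q^{r_q+1}u_q)\neq0 .
\]
Then $q=p$, every $r_j$ equals $1$, and $\det(\ell_j(v_i))\neq0$.
\end{lem}
\begin{proof}
The identity of $V$ acts on $L_r$ by $-r$, so $r_1+\dots+r_q=p$. It is
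enough to show that the $p\times q$ matrix $(\ell_j(v_i))$ has rank $p$,
for then $p\leq q\leq r_1+\dots+r_q=p$.

The $v_i$ are linearly independent, as $c$ is alternating. If the rank
is less than $p$, a nonzero vector in their span is killed by every
$\ell_j$. After a change of basis in this span, that vector is $v_1$.
Choose $\lambda\in V^*$ with $\lambda(v_1)=1$ and $\lambda(v_i)=0$ for
$i>1$. By averaging, we may assume that $\lambda$ is $\Gamma$-invariant.
Then
\[
A:x\longmapsto\lambda(x)v_1
\]
is a projection belonging to $\g_0$. It fixes $v_1$ and kills
$v_2,\dots,v_p$. As $\ell_j\circ A=0$, it sends $\ell_j^{r_j+1}u_j$ to
$\ell_j^{r_j+1}Au_j$. By linearity we may assume that each $u_j$ is an
eigenvector of $A$, with eigenvalue $0$ or $1$. The eigenvalues of the
arguments now add up to at least $1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:divide}
Every $\g_0$-invariant element of $M$ lies in the image of $\kappa$.
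\end{lem}
\begin{proof}
It suffices to treat a nonzero invariant $c\in M^{p,q}$. By Lemma
\ref{lem:vanish}, $c$ belongs to $\wedge^pV_0^*\otimes\wedge^p\g_1^*$.
An element of this space is determined by the polynomial
\[
F=c(v_1,\dots,v_p,\ell_1^2u_1,\dots,\ell_p^2u_p)
\]
on $V_0^p\times(V^*)^p\times V^p$. By the same lemma, $F$ vanishes
wherever $D=\det(\ell_j(v_i))$ does. The nonzero polynomial $D$ has
degree at most one in each coordinate, so it is square-free. By the
Nullstellensatz, $D$ divides $F$.

The degrees of $F$ in each $v_i$, $\ell_j$, $u_j$ are $1,2,1$, and those
of $D$ are $1,1,0$. So $F/D$ is independent of the $v_i$ and linear in
each $\ell_j$ and each $u_j$. In other words,
\[
F=D\cdot P(\ell_1u_1,\dots,\ell_pu_p)
\]
for a $p$-linear form $P$ on $L_0=V^*\otimes V$. Exchanging two of the
pairs $(\ell_j,u_j)$ changes the sign of both $F$ and $D$, so $P$ is
symmetric. Applying an element of $\Gamma$ to a single pair
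$(\ell_j,u_j)$ does not change $F$, whose arguments are averaged, nor
$D$, since the $v_i$ are fixed by $\Gamma$. So $P$ is unchanged when any
of its arguments is averaged. Thus $P\in S^p\g_0^*$, and
$c=\kappa(P/\epsilon_p)$ by Lemma \ref{lem:multiply}.
\end{proof}

\subsection{The Casimir element}
It remains to see that only the invariants contribute to cohomology.
This step is standard, and we include it for completeness.

Fix a $\Gamma$-invariant Hermitian product on $V$. The algebra $\g_0$ is
closed under adjoints, so it has a basis $e_a$ of skew-Hermitian
operators with $-\tr(e_ae_b)=\delta_{ab}$. Let $\iota_a$ be contraction
with $e_a$ on $\wedge^\bullet\g_0^*$, and define operators on $M$ and on
$C$ by
\[
\Delta=\sum_ae_a^2,\qquad h=\sum_a\iota_a\otimes e_a .
\]

\begin{lem}[Whitehead]\label{lem:casimir}
The operator $\Delta$ is diagonalizable with kernel $M^{\g_0}$, and
$d_0h+hd_0=1\otimes\Delta$.
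\end{lem}
\begin{proof}
The module $M$ is a direct sum of finite dimensional spaces of tensors,
on which the $e_a$ are again skew-Hermitian. On each of them $\Delta$ is
Hermitian and $\langle\Delta m,m\rangle=-\sum\|e_am\|^2$. This proves
the first claim.

Let $\theta^a$ be the dual basis and $\delta$ the differential of
$\wedge^\bullet\g_0^*$, so that
$d_0=\delta\otimes1+\sum_b\theta^b\otimes e_b$. Then
\[
d_0h+hd_0=1\otimes\Delta+\sum_{a,b}\theta^b\iota_a\otimes[e_b,e_a]
+\sum_s(\delta\iota_s+\iota_s\delta)\otimes e_s .
\]
Write $[e_a,e_b]=\sum_st_{abs}e_s$. Cartan's formula reads
$\delta\iota_s+\iota_s\delta=-\sum_{a,b}t_{sba}\theta^b\iota_a$, and
$t_{sba}=t_{bas}$ by invariance of the trace form. So the two sums
cancel.
\end{proof}

\begin{thm}[Shapiro-Tang]\label{thm:main}
The map $\chi$ is an injective quasi-isomorphism of differential graded
algebras. In particular, if
$V=V_0\oplus\bigoplus_{\alpha=1}^km_\alpha W_\alpha$, where the
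$W_\alpha$ are pairwise non-isomorphic nontrivial irreducible
representations, then $\chi$ induces an isomorphism of graded algebras
\[
H^\bullet\Big(W\big(\gl(V_0)\oplus\bigoplus_{\alpha=1}^k
\gl_{m_\alpha}(\C)\big)_{2\dim V_0}\Big)\cong H^\bullet(W_\rho^\Gamma).
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:multiply}, $\chi$ is injective. Its cokernel is the
complex $Q=\wedge^\bullet\g_0^*\otimes N$, where $N$ is the graded
$\g_0$-module $M/\im\kappa$. The operators $d_0$, $d_+=d-d_0$ and $h$
descend to $Q$. By Lemmas \ref{lem:divide} and \ref{lem:casimir},
$\Delta$ is invertible on $N$, and on $Q$ we have
\begin{equation}\label{eq:homotopy}
dh+hd=(1\otimes\Delta)(1+\nu),\qquad
\nu=(1\otimes\Delta^{-1})(d_+h+hd_+).
\end{equation}
The operator $\nu$ preserves the total degree and strictly raises the
degree in $N$, so it is nilpotent in each total degree. Hence $dh+hd$ is
an automorphism of the complex $Q$. It induces zero on cohomology, so
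$Q$ is acyclic and $\chi$ is a quasi-isomorphism. Finally,
$\g_0\cong\gl(V_0)\oplus\bigoplus_\alpha\gl_{m_\alpha}(\C)$ by Schur's
lemma.
\end{proof}

\begin{rmk}
Finiteness of $\Gamma$ was used only for averaging. The same proof
applies to a continuous representation of a compact group.
\end{rmk}

\section{Topological, relative and real forms of the theorem}
In this section we draw some consequences. Put $G=GL(V)^\Gamma$. For
complex $V$ this is the group $GL(V_0)\times\prod_\alpha
GL_{m_\alpha}(\C)$.

\subsection{Classifying spaces}
Let $V$ be complex, and realize $BG$ as a product of infinite
Grassmannians with their Schubert cells. Let $B$ be its $2n$-skeleton
and $X\to B$ the restriction of the universal $G$-bundle. The passage
from $W(\g_0)_{2n}$ to $X$ does not involve vector fields. It rests on
two classical facts.
\begin{enumerate}
\item The algebra $I=(S^\bullet\g_0^*)^{\g_0}\cong H^\bullet(BG;\C)$ is
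polynomial on the Chern classes $c_1,\dots,c_m$ of the factors of $G$.
There are invariant elements $y_i\in W(\g_0)$ with $d_Wy_i=1\otimes c_i$
whose components in $\wedge^\bullet\g_0^*$ represent free exterior
generators of $H^\bullet(\g_0)$. See \cite{Ca} and
\cite[Chapter VI]{GHV}.
\item Let $A$ be the algebra of complex piecewise polynomial forms on a
simply connected finite simplicial complex. If a principal $G$-bundle
over that complex has Chern classes represented by $z_i\in A$, then its
total space has the cohomology algebra of
$A\otimes\wedge(y_1,\dots,y_m)$, with $dy_i=z_i$. See
\cite[Chapter 2]{FOT}.
\end{enumerate}

\begin{cor}[{\cite[Theorem 2.10]{ST}}]
The graded algebras $H^\bullet(W_\rho^\Gamma)$ and $H^\bullet(X;\C)$ are
isomorphic.
\end{cor}
\begin{proof}
Let $I_{2n}$ be the quotient of $I$ by the elements of degree greater
than $2n$. All cells of $BG$ have even dimension, so
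$I_{2n}=H^\bullet(B;\C)$. Put $E=I_{2n}\otimes\wedge(y_1,\dots,y_m)$,
with $dy_i=c_i$.

Fact (1) gives a morphism $E\to W(\g_0)_{2n}$ that respects the finite
filtrations by polynomial degree. The graded pieces of the target are
the complexes $(\wedge^\bullet\g_0^*\otimes S^p\g_0^*,d_0)$, $p\leq n$.
By Lemma \ref{lem:casimir}, applied to the submodule
$\kappa(S^p\g_0^*)$, their cohomology is
$H^\bullet(\g_0)\otimes(S^p\g_0^*)^{\g_0}$. So the morphism is a
quasi-isomorphism on graded pieces, and hence a quasi-isomorphism.

Now replace $B$ by a homotopy equivalent finite simplicial complex of
dimension at most $2n$. Its algebra $A$ vanishes above degree $2n$, so
$c_i\mapsto z_i$ defines a quasi-isomorphism $I_{2n}\to A$. Adjoining
the $y_i$ and using (2) gives $H^\bullet(E)\cong H^\bullet(X;\C)$.
Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Relative cohomology}
The group $G$ acts on $W(\g_0)_{2n}$, $C$ and $Q$, and an element of
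$\g_0$ also acts on them by contraction in the first factor. Let
$\h\subset\g_0$ be a subalgebra and $K\subset G$ a subgroup. In each of
the three complexes, the \emph{relative subcomplex} consists of the
elements that are invariant under $\h$ and $K$ and are killed by
contraction with $\h$. Taking $K=1$ gives cohomology relative to $\h$.
Taking for $K$ a Lie subgroup with Lie algebra $\h$ gives cohomology
relative to $K$.

\begin{prop}\label{prop:relative}
For all $\h$ and $K$, the map $\chi$ is a quasi-isomorphism of relative
subcomplexes. In particular,
$H^\bullet(W_\rho^\Gamma,\g_0)\cong I_{2n}=H^\bullet(B;\C)$.
\end{prop}
\begin{proof}
Since $G$ is reductive, $\im\kappa$ has a graded $G$-stable complement
in $M$. This splits the sequence $0\to W(\g_0)_{2n}\to C\to Q\to0$
linearly, compatibly with $G$ and with contractions. So the relative
subcomplexes also form an exact sequence. The tensor
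$\sum e_a\otimes e_a$ is $G$-invariant, so $h$ and $1\otimes\Delta^{-1}$
commute with $G$. Up to sign they also commute with contractions. They
therefore preserve the relative subcomplex of $Q$, as does
$\nu=(1\otimes\Delta^{-1})(dh+hd)-1$. By \eqref{eq:homotopy}, that
subcomplex is acyclic.
\end{proof}

\subsection{Real representations}
The definitions of $\chi$ and of the relative subcomplexes make sense
for a real representation $V$. In that case $\g_0$ is the sum of
$\gl(V_0)$ and of algebras $\gl_{m_\alpha}(\mathbb D_\alpha)$, with each
$\mathbb D_\alpha$ equal to $\R$, $\C$ or $\mathbb H$.

\begin{cor}
Let $V$ be a finite dimensional real representation of any finite group
$\Gamma$. Then $\chi$ is a quasi-isomorphism from
$W(\gl(V)^\Gamma)_{2\dim V^\Gamma}$ to the complex of real continuous
cochains of $W_\rho^\Gamma$. It remains one relative to any $\h$ and
$K$.
\end{cor}
\begin{proof}
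Tensoring with $\C$ turns $V_0$, the $\g_r$, both complexes and $\chi$
into the corresponding objects for $V\otimes\C$. It turns the relative
subcomplexes into those for $\h\otimes\C$ and $K$. As this operation is
faithfully exact, the claims follow from Theorem \ref{thm:main} and
Proposition \ref{prop:relative}.
\end{proof}

This contains Propositions 2.13 and 2.15 of \cite{ST}, where
quaternionic summands are excluded. The case $K=O(V)^\Gamma$ with
$\Gamma$ cyclic is the one that Shapiro and Tang use to describe their
characteristic classes of foliations on orbifolds.

\begin{thebibliography}{99}
\bibitem{Ca} H. Cartan, \emph{La transgression dans un groupe de Lie et
dans un espace fibr\'e principal}, Colloque de topologie (espaces
fibr\'es), Bruxelles, 1950, 57--71.

\bibitem{CE} C. Chevalley and S. Eilenberg, \emph{Cohomology theory of
Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63}
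(1948), 85--124.

\bibitem{FOT} Y. F\'elix, J. Oprea and D. Tanr\'e, \emph{Algebraic
models in geometry}, Oxford University Press, 2008.

\bibitem{Fu} D. B. Fuchs, \emph{Cohomology of infinite-dimensional Lie
algebras}, Consultants Bureau, New York, 1986.

\bibitem{GF} I. M. Gelfand and D. B. Fuchs, \emph{Cohomology of the Lie
algebra of formal vector fields}, Math. USSR-Izv. \textbf{4} (1970),
327--342.

\bibitem{Go} C. Godbillon, \emph{Cohomologies d'alg\`ebres de Lie de
champs de vecteurs formels}, S\'eminaire Bourbaki 1972/73, expos\'e 421,
Springer, 1974, 69--87.

\bibitem{GHV} W. Greub, S. Halperin and R. Vanstone, \emph{Connections,
curvature, and cohomology}, vol. III, Academic Press, 1976.

\bibitem{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of Lie
algebras}, Ann. of Math. \textbf{57} (1953), 591--603.

\bibitem{Kh1} A. Khoroshkin, \emph{Lie algebra of formal vector fields
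extended by formal $\mathbf g$-valued functions}, Zap. Nauchn. Sem. POMI
\textbf{335} (2006), 205--230; translation in J. Math. Sci.
\textbf{143} (2007), 2816--2830.

\bibitem{Kh2} A. Khoroshkin, \emph{Characteristic classes of flags of
foliations and Lie algebra cohomology}, arXiv:1303.1889.

\bibitem{Mi} L. Miaskiwskyi, \emph{A local-to-global analysis of
Gelfand-Fuks cohomology}, arXiv:2202.09666.

\bibitem{PPT} M. Pflaum, H. Posthuma and X. Tang, \emph{An algebraic
index theorem for orbifolds}, Adv. Math. \textbf{210} (2007), 83--121.

\bibitem{ST} I. Shapiro and X. Tang, \emph{Gelfand-Fuchs cohomology of
invariant formal vector fields}, arXiv:math/0607582.

\bibitem{We} H. Weyl, \emph{The classical groups}, Princeton University
Press, 1946.
\end{thebibliography}

\end{document}
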